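\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}

\title[Obstruction classes via Brauer--Severi varieties]
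{Obstruction Classes for Moduli Spaces of Sheaves via Brauer--Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mattei and Meinsma which determines the
Brauer group of a moduli space of sheaves on a K3 surface, together with the class
obstructing a universal sheaf. Their deformation argument is replaced by the
computation of one first Chern class on a Brauer--Severi variety over the moduli
space. The same proof covers C\u{a}ld\u{a}raru's theorem on two-dimensional moduli
spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a complex projective K3 surface, $v$ a primitive Mukai vector and $H$ a
$v$-generic polarisation. Universal families exist over small open subsets of the
moduli space $M=M_H(v)$ of stable sheaves. They glue only up to scalars, and the
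resulting $2$-cocycle defines the \emph{obstruction class} $\alpha\in\Br(M)$. This
class is trivial exactly when $M$ is fine.

C\u{a}ld\u{a}raru determined $\alpha$ for $v^2=0$ \cite[Theorem 1.1]{Cal02}, and
Mattei and Meinsma did so for $v^2>0$ \cite[Theorems 1.2 and 4.5]{MM24}. The purpose
of this note is to give one short proof of both results. To state them, let
$\N(S)=H^0(S,\Z)\oplus\NS(S)\oplus H^4(S,\Z)$ be the algebraic part of the Mukai
lattice $\tH(S,\Z)$, and let $\dv(v)$ be the positive generator of
$v\cdot\N(S)\subset\Z$. We write $\theta\colon\tH(S,\Z)\to H^2(M,\Q)$ for the Mukai
morphism, which is recalled in Section~\ref{sec:moduli}.

\begin{theorem}[See Proposition \ref{prop:sequence} and Theorem \ref{thm:obstruction}]
\label{thm:main}
Assume that $v^2\geq0$ and that $M=M_H(v)$ is non-empty. Then $\alpha$ has order
$\dv(v)$ and fits into an exact sequence
\[
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S)\to0 .
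\]
Explicitly, $\alpha$ is the Brauer class defined by $\theta(u)$, for any
$u\in\tH(S,\Z)$ with $u\cdot v\equiv1\pmod{\dv(v)}$.
\end{theorem}

A short lattice computation shows that $\theta(u)$ generates the kernel of a
surjection $\Br(M)\to\Br(S)$ and has order $\dv(v)$. The difficulty lies in relating
this class to universal sheaves. Following C\u{a}ld\u{a}raru, Mattei and Meinsma
deform $(S,v,H)$ to a nearby triple whose moduli space is fine. They compute there,
and carry the result back using relative moduli spaces and a theorem on deformations
of twisted bundles \cite[Theorem 4.1]{Cal02}. To find the nearby triple, they prove a
density statement in the moduli space of lattice-polarised K3 surfaces, which rests
on Nikulin's embedding theorems and on a result about Shimura subvarieties.

Our proof keeps $S$ fixed and needs none of these tools. Over a suitable
Brauer--Severi variety $\pi\colon P\to M$, the twisted universal sheaf becomes an
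ordinary family $\cG$. The Mukai morphism $\lambda_{\cG}$ of an ordinary family is
integral on the whole Mukai lattice, and for $u\cdot v=1$ one finds
\[
\lambda_{\cG}(u)=\pi^*\theta(u)+\eta ,
\]
where $\eta$ is a rational divisor class of degree one on the fibres of $\pi$. A
cocycle computation shows that the integrality of such a sum forces $\theta(u)$ to
represent $\alpha$. Besides standard tools, we rely only on the classical description
of $H^2(M,\Z)$ and on the vanishing of $H^3(M,\Z)$. Both are already needed in
\cite{MM24} to define the map $\Br(M)\to\Br(S)$.

\subsection*{Related work}
The lattice computation and the expression for $\alpha$ in terms of $\theta(u)$ come
from \cite{Cal02} and \cite[\S4.1]{MM24}. We reprove what we need. Untwisting sheaves
on a Brauer--Severi variety is a standard device, see \cite{Yos06}. A projective
bundle over the moduli space is also central to the computation of Brauer groups of
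moduli of bundles on curves by Balaji, Biswas, Gabber and Nagaraj \cite{BBGN07}.
Lemma~\ref{lem:recognise} takes over the role of \cite[Theorem 4.1]{Cal02}, and the
cocycle in its proof is the twisted first Chern class of Huybrechts and Stellari
\cite[\S1]{HS05}. The integrality argument in Lemma~\ref{lem:family} adapts Mukai's
argument for a product of two K3 surfaces, see \cite[Lemma 10.6]{Huy06}.

Markman handles non-fine moduli spaces by means of a universal class in topological
K-theory \cite{Mar08}. For abelian surfaces, he shows that the divisibility of the
Mukai vector divides the order of the obstruction class
\cite[Lemma 12.1, arXiv numbering]{Mar23}. For certain four-dimensional moduli spaces
of twisted sheaves, the obstruction class is studied in \cite[Proposition 6.6]{KK24}.

\section{Brauer groups and Brauer--Severi varieties}

Varieties are smooth, connected and projective over $\mathbb{C}$. We work in the
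analytic topology and use GAGA freely.

\subsection{Brauer groups}
Let $X$ be a variety. A class in $H^2(X,\Q)$ is \emph{integral} if it comes from
$H^2(X,\Z)$. It is \emph{algebraic} if it lies in $\NS(X)_\Q$, or equivalently if it
maps to zero in $H^2(X,\cO_X)$. Let $T'(X)$ be the free abelian group
$H^2(X,\Z)/\NS(X)$.

The function $e(t)=\exp(2\pi\sqrt{-1}\,t)$ induces a homomorphism
\[
e\colon H^2(X,\Q)\to H^2(X,\cO_X^\times)_{\mathrm{tors}}=\Br(X).
\]
By the exponential sequence, its kernel is generated by the integral and the
algebraic classes. If $H^3(X,\Z)=0$, it is surjective, so that
\begin{equation}\label{eq:brauer}
\Br(X)\simeq T'(X)_\Q/T'(X).
\end{equation}

All \v{C}ech cochains are taken to be alternating. Let $\alpha\in\Br(X)$ be
represented by a cocycle $(\alpha_{ijk})$ on an open cover $\{U_i\}$. An
\emph{$\alpha$-twisted sheaf} consists of sheaves $E_i$ on $U_i$ and isomorphisms
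$g_{ij}\colon E_j\to E_i$ on the overlaps, with $g_{ii}=\id$, $g_{ji}=g_{ij}^{-1}$ and
$g_{ij}g_{jk}g_{ki}=\alpha_{ijk}$. Twists multiply under tensor products. An ordinary
line bundle with gluing functions $e(f_{ij})$ has first Chern class
$[f_{ij}+f_{jk}+f_{ki}]$. These conventions fix all signs below.

\subsection{Brauer--Severi varieties}\label{sec:BS}
Let $\cF$ be a locally free $\alpha^{-1}$-twisted sheaf of rank $\rho\geq2$ on $X$.
Scalars act trivially on projective space, so the bundles $\mathbb{P}(\cF_i)$ of
one-dimensional quotients glue to a $\mathbb{P}^{\rho-1}$-bundle $\pi\colon P\to X$.
Its total space is projective, since $\omega_{P/X}^{-1}$ is $\pi$-ample. The
tautological quotients $\cL_i$ of the $\pi^*\cF_i$ form a
$\pi^*\alpha^{-1}$-twisted line bundle $\cL$ on $P$.

The \emph{degree} of a class in $H^2(P,\Q)$ is its value on a line in a fibre of
$\pi$. Since $R^1\pi_*\Z=0$, the Leray spectral sequence gives an exact sequence
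\begin{equation}\label{eq:leray}
0\to H^2(X,\Z)\xrightarrow{\ \pi^*\ }H^2(P,\Z)\xrightarrow{\ \deg\ }\Z .
\end{equation}
Moreover $H^2(X,\cO_X)\simeq H^2(P,\cO_P)$, so a class on $X$ is algebraic as soon as
its pullback is.

\begin{lemma}\label{lem:recognise}
Assume $H^3(X,\Z)=0$, and let $\beta\in H^2(X,\Q)$. If $\pi^*\beta+\eta$ is integral
for some algebraic class $\eta\in H^2(P,\Q)$ of degree one, then $\alpha=e(\beta)$.
\end{lemma}

\begin{proof}
Write $\alpha=e(B)$ with $B\in H^2(X,\Q)$. After refining the cover and rescaling the
gluing maps of $\cF$, which does not change $P$, we may assume that
$\alpha_{ijk}=e(B_{ijk})$ for a rational cocycle $(B_{ijk})$ representing $B$. Pick a
point $x$ in one member $U_0$ of the cover, and remove $x$ from all other members.

Choose a good cover of $P$ by open sets $V_a\subset\pi^{-1}(U_{i(a)})$ on which
$\cL_{i(a)}$ is trivial. The gluing functions of $\cL$ can then be written as
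$e(f_{ab})$ with $f_{ab}$ holomorphic. As $\cL$ is twisted by $e(-B_{ijk})$, the
cocycle
\[
\xi_{abc}\coloneqq f_{ab}+f_{bc}+f_{ca}+B_{i(a)i(b)i(c)}
\]
satisfies $e(\xi_{abc})=1$, and so defines a class $\xi\in H^2(P,\Z)$. The difference
$\xi-\pi^*B$ is the coboundary of a holomorphic cochain, hence is algebraic.

If $V_a$ meets the fibre $\pi^{-1}(x)$, then $i(a)=0$. On this fibre the last term of
$\xi_{abc}$ therefore vanishes, and the $e(f_{ab})$ are gluing functions for
$\cL_0|_{\pi^{-1}(x)}=\cO(1)$. Thus $\deg\xi=1$.

By \eqref{eq:leray}, we now have $\pi^*\beta+\eta-\xi=\pi^*\gamma$ for an integral
class $\gamma$. Then $\pi^*(\beta-\gamma-B)=(\xi-\pi^*B)-\eta$ is algebraic. Hence so
is $\beta-\gamma-B$, and $e(\beta)=e(B)=\alpha$.
\end{proof}

\section{Families and moduli spaces}

Let $S$ be a K3 surface. Its Mukai lattice $\tH(S,\Z)$ is the group $H^*(S,\Z)$ with
the unimodular pairing $(r,\ell,s)\cdot(r',\ell',s')=\ell\cdot\ell'-rs'-r's$. It has a
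weight two Hodge structure whose integral $(1,1)$-classes form the non-degenerate
sublattice $\N(S)$. This sublattice is generated by the Mukai vectors
$v(A)=\ch(A)\sqrt{\td_S}$ of coherent sheaves $A$ on $S$. For any variety $Y$, the
projections of $S\times Y$ to $Y$ and $S$ are called $p$ and $q$, respectively.

\subsection{Families of sheaves}
For a $Y$-flat coherent sheaf $\cG$ on $S\times Y$, with derived dual $\cG^\vee$,
define
\[
\lambda_{\cG}\colon\tH(S,\Z)\to H^2(Y,\Q),\qquad
x\mapsto\Big[p_*\Big(q^*\big(x\sqrt{\td_S}\big)\ch(\cG^\vee)\Big)\Big]_2 ,
\]
where $[-]_2$ is the component in $H^2$. This construction commutes with pullback
along morphisms $Y'\to Y$.

\begin{lemma}\label{lem:family}
Suppose that the fibres of $\cG$ have Mukai vector $v$, and let $x\in\tH(S,\Z)$.
\begin{enumerate}
\item[i)] The class $\lambda_{\cG}(x)$ is integral. It is algebraic if $x\in\N(S)$.
\item[ii)] For a vector bundle $W$ of rank $\rho$ on $Y$, we have
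\[
\lambda_{\cG\otimes p^*W}(x)=\rho\,\lambda_{\cG}(x)+(x\cdot v)\,c_1(W).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Grothendieck--Riemann--Roch gives
$\lambda_{\cG}(v(A))=c_1\big(Rp_*(q^*A\otimes^L\cG^\vee)\big)$, which settles the case
$x\in\N(S)$. It remains to treat $x=(0,\ell,0)$ with $\ell\in H^2(S,\Z)$. Since
$H^1(S,\Z)=0$, we can write $c_1(\cG)=q^*a+p^*b$ with $a$ and $b$ integral. Then
\[
\lambda_{\cG}(x)=p_*\Big(q^*\ell\,\big(\tfrac12c_1(\cG)^2-c_2(\cG)\big)\Big)
=(\ell\cdot a)\,b-p_*\big(q^*\ell\;c_2(\cG)\big),
\]
which is integral.

ii) Restricting to a point of $Y$, we see that the component of
$p_*\big(q^*(x\sqrt{\td_S})\ch(\cG^\vee)\big)$ in $H^0$ is $-x\cdot v$. By the
projection formula, tensoring $\cG$ with $p^*W$ multiplies this push-forward by
$\ch(W^\vee)=\rho-c_1(W)+\cdots$. Now take the component in $H^2$.
\end{proof}

\subsection{Moduli spaces of sheaves}\label{sec:moduli}
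From now on, $v\in\N(S)$ is primitive with $v^2\geq0$, and $H$ is $v$-generic. In
particular, all semistable sheaves with Mukai vector $v$ are stable. We assume that
$M=M_H(v)$ is non-empty.

The obstruction class is the unique $\alpha\in\Br(M)$ for which $S\times M$ carries a
$p^*\alpha$-twisted universal sheaf $\cE$ \cite[Proposition 3.3.2]{Cal00}. Fix a
locally free $\alpha^{-1}$-twisted sheaf $\cF$ of rank $\rho>0$ on $M$, for instance
the dual of $p_*(\cE\otimes q^*\cO_S(mH))$ with $m\gg0$. Then
$\cU\coloneqq\cE\otimes p^*\cF$ is an ordinary sheaf, called quasi-universal, and the
\emph{Mukai morphism} is
\[
\theta\coloneqq\tfrac1\rho\lambda_{\cU}\colon\tH(S,\Z)\to H^2(M,\Q).
\]
It is written $[\varphi(-)]_2$ in \cite{MM24}. Replacing $\cF$ by $\cF^{\oplus2}$ does
not change $\theta$, so we may assume $\rho\geq2$. We use the following classical
result, for which see also \cite[\S6]{BM14}.

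\begin{theorem}[\cite{Muk87,OGr97,Yos01}]\label{thm:classical}
The moduli space $M$ is a smooth projective variety, deformation equivalent to
$S^{[n]}$ with $2n=v^2+2$. The map $\theta$ induces an isomorphism of integral Hodge
structures $v^\perp\simeq H^2(M,\Z)$ if $v^2>0$, and $v^\perp/\Z v\simeq H^2(M,\Z)$ if
$v^2=0$.
\end{theorem}

The odd Betti numbers of $S^{[n]}$ vanish \cite{Got90} and its integral cohomology is
torsion-free \cite[Theorem 1]{Mar07}. Hence $H^3(M,\Z)=0$, and \eqref{eq:brauer}
applies to both $S$ and $M$.

\section{Computing the obstruction}

Since $v$ is primitive and $\tH(S,\Z)$ is unimodular, the map
$\tH(S,\Z)\to\Z$, $x\mapsto x\cdot v$, is surjective. Throughout this section,
$u\in\tH(S,\Z)$ is any vector with $u\cdot v\equiv1\pmod{\dv(v)}$.

\subsection{The two Brauer groups}
We begin with the lattice computation.

\begin{proposition}\label{prop:sequence}
There is a surjection $\Br(M)\to\Br(S)$ whose kernel is cyclic of order $\dv(v)$,
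generated by $e(\theta(u))$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the image of $v^\perp$ in $T'(S)=\tH(S,\Z)/\N(S)$. Pairing with $v$
gives an isomorphism
\[
T'(S)/\Lambda=\tH(S,\Z)/(v^\perp+\N(S))\simeq\Z/\dv(v)\Z
\]
which sends $u$ to $1$. In particular, $\Lambda_\Q=T'(S)_\Q$. By
Lemma~\ref{lem:family}\,i), $\theta$ descends to a map
$\bar\theta\colon T'(S)_\Q\to T'(M)_\Q$. By Theorem~\ref{thm:classical}, $\bar\theta$
maps $\Lambda$ isomorphically onto $T'(M)$. It therefore identifies
$T'(S)_\Q/\Lambda$ with $\Br(M)$, and the class of $u$ with $e(\theta(u))$. The
required surjection is
\[
T'(S)_\Q/\Lambda\to T'(S)_\Q/T'(S)\simeq\Br(S),
\]
whose kernel is $T'(S)/\Lambda$.
\end{proof}

\begin{remark}
The surjection is induced by the embedding $\bar\theta^{-1}\colon T'(M)\to T'(S)$, so
it is the one considered in \cite{MM24}. The element $w\in T'(M)$ used there is
$\bar\theta(\dv(v)u)$. Thus $e(\theta(u))$ is exactly the class $w/\dv(v)$ of
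\cite[Theorem 4.5]{MM24}.
\end{remark}

\subsection{The obstruction class}
Together with Proposition~\ref{prop:sequence}, the next result proves
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:obstruction}
The obstruction class of $M$ is $\alpha=e(\theta(u))$.
\end{theorem}

\begin{proof}
Adding an element of $\N(S)$ to $u$ changes $\theta(u)$ by an algebraic class, so we
may assume $u\cdot v=1$. Let $\pi\colon P\to M$ and $\cL$ be constructed from $\cF$ as
in Section~\ref{sec:BS}, and put
\[
\cG\coloneqq(\id_S\times\pi)^*\cE\otimes p^*\cL,\qquad
W\coloneqq\pi^*\cF\otimes\cL^{-1}.
\]
In both products the twists cancel. So $\cG$ is an ordinary $P$-flat family of sheaves
with Mukai vector $v$, and $W$ is an ordinary vector bundle on $P$. On each fibre of
$\pi$, the bundle $W$ restricts to $\cO(-1)^{\oplus\rho}$. Hence the algebraic class
$\eta\coloneqq-c_1(W)/\rho$ has degree one.

We have $(\id_S\times\pi)^*\cU\simeq\cG\otimes p^*W$, so Lemma~\ref{lem:family}\,ii)
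gives
\begin{equation}\label{eq:key}
\lambda_{\cG}(x)=\pi^*\theta(x)+(x\cdot v)\,\eta
\qquad\text{for all }x\in\tH(S,\Z).
\end{equation}
By Lemma~\ref{lem:family}\,i), the class $\pi^*\theta(u)+\eta=\lambda_{\cG}(u)$ is
integral. Lemma~\ref{lem:recognise} now yields $\alpha=e(\theta(u))$.
\end{proof}

\begin{corollary}
A universal sheaf on $S\times M$ exists if and only if $\dv(v)=1$.
\end{corollary}

\begin{proof}
Such a sheaf exists if and only if $\alpha$ is trivial, and $\alpha$ has order
$\dv(v)$.
\end{proof}

\begin{remark}
Formula \eqref{eq:key} also gives the map $\Br(M)\to\Br(S)$ a geometric meaning. Let
$v^2>0$. Then $\lambda_{\cG}$ maps $v^\perp$ isomorphically onto $\pi^*H^2(M,\Z)$, and
$\deg\lambda_{\cG}(x)=x\cdot v$. By \eqref{eq:leray}, it is therefore an isomorphism of
integral Hodge structures
\[
\lambda_{\cG}\colon\tH(S,\Z)\xrightarrow{\ \sim\ }H^2(P,\Z).
\]
The Leray spectral sequence shows that $H^3(P,\Z)=0$, so \eqref{eq:brauer} gives
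$\Br(S)\simeq\Br(P)$. Under this isomorphism, the sequence of Theorem~\ref{thm:main}
becomes
\[
0\to\langle\alpha\rangle\to\Br(M)\xrightarrow{\ \pi^*\ }\Br(P)\to0,
\]
which is Gabber's exact sequence for the Brauer--Severi variety $P$ \cite{Gab81}.
\end{remark}

\end{document}
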